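\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\newcommand{\ot}{\otimes}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ext}{{+,\mathrm{ext}}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}

\title{Haar weights for the reflection across an ergodic integrable coaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

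\begin{document}
\maketitle

\begin{abstract}
\noindent De Commer associated a locally compact quantum group $\hP$ to every ergodic integrable coaction whose Galois isometry is onto, the main point being the existence of Haar weights. We prove that these weights exist for \emph{every} ergodic integrable coaction of a locally compact quantum group. The comultiplication is then completely positive, and $\hP$ is a locally compact quantum hypergroup. The cotensor product of the coaction with its conjugate is a second one, and the two are Pontryagin dual. Ergodicity cannot be dropped as well. For a Galois coaction, a Haar operator valued weight exists if and only if the coaction has an invariant weight, and we give a Galois action of the $ax+b$ group which has none. This answers two questions of De Commer.
\end{abstract}

\section*{Introduction}

A transitive proper action of a locally compact group $\mathfrak{G}$ is an action on $\mathfrak{G}/\mathfrak{C}$, with $\mathfrak{C}$ compact. If the action is not free, the relative positions of two points form a space $\mathfrak{C}\backslash\mathfrak{G}/\mathfrak{C}$ which is usually not a group. It does keep a convolution, an inversion and a Haar measure. Non-commutative transitive proper actions are much more plentiful, and they need not have a stabilizer. We show that they keep the same three structures.

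Let $(M,\Delta)$ be a locally compact quantum group with an integrable coaction $\alpha$ on a von Neumann algebra $N$. Let $\hP$ be the algebra of operators on $\mathscr{L}^2(N)$ which commute with the unitary implementation of $\alpha$. The Galois isometry $\tG$ of $\alpha$ defines a comultiplication $\Delta_{\hP}(x)=\tG^*(1\ot x)\tG$. The main theorem of De Commer's paper \cite{DC} (Theorem 4.8) says that $(\hP,\Delta_{\hP})$ has Haar weights under two hypotheses: $\alpha$ is \emph{ergodic}, and $\alpha$ is \emph{Galois}, that is, $\tG$ is unitary. It implies that cocycle twists of locally compact quantum groups have Haar weights.

Our main result, Theorem \ref{main}, removes the Galois hypothesis. \emph{For every ergodic integrable coaction, $(\hP,\Delta_{\hP})$ has normal semi-finite faithful left and right invariant weights, and an antipode for which they are strongly invariant.} The comultiplication is completely positive but in general not multiplicative, so that $\hP$ is a quantum hypergroup. No regularity, unimodularity or separability is assumed. The left Haar weight is the restriction to $\hP$ of an operator valued weight from $B(\mathscr{L}^2(N))$ to $N$, which also gives a short proof in the Galois case.

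Without multiplicativity, the duality theory of \cite{KV1,KV2} does not apply. We prove directly in Theorem \ref{dual} that \emph{the cotensor product $P$ of $N$ with its conjugate has the same structure, and that $P$ and $\hP$ are each other's Pontryagin dual.}

One would then like to remove ergodicity too. De Commer asks whether every Galois coaction has an invariant weight (after Theorem 3.18 of \cite{DC}), and whether $\hP$ is always a measured quantum groupoid (after Lemma 4.3). Both answers are negative. For any integrable coaction, an invariant weight on $N$ yields a left invariant operator valued weight on $\hP$. For Galois coactions the converse holds (Theorem \ref{conv}), and there is a Galois action on a type I algebra with no invariant weight (Theorem \ref{counter}). We do not treat the modular commutation axiom of measured quantum groupoids. Nor do we claim uniqueness of the Haar weights when the comultiplication is not multiplicative.

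The closest earlier work is that of De Ro \cite{DR}. He constructs a completely positive comultiplication on $P$ from the Galois isometry of an ergodic integrable coaction, and proves that one obtains a compact quantum hypergroup when $(M,\Delta)$ is compact. Enock \cite{En2} extends De Commer's theorem to Galois actions of measured quantum groupoids which carry a suitable invariant weight. Quantum hypergroups are studied axiomatically in \cite{CV,DVD,AV}, and related structures are obtained from finite index inclusions in \cite{BGP}. The idea of finding a Haar weight by restricting a dual operator valued weight comes from the theory of depth two inclusions \cite{EN}. Our identity (\ref{square}) is a version of the commuting square relation of Vaes and Van Daele \cite{VVD}.

The first section contains two lemmas on equivariance. In the second, we construct invariant weights on $N$ and on $\hP$. The third section proves the main theorem, the fourth treats duality, and the fifth treats non-ergodic coactions.

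\qquad\textit{Preliminaries and notations}

Scalar products are linear in the first variable. We write $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$, $\omega_\xi=\omega_{\xi,\xi}$ and $\overline{\omega}(x)=\overline{\omega(x^*)}$. We use leg numbering, and $\Sigma$ is the flip. A vector in $H_0$ is also viewed as an operator $\mathbb{C}\to H_0$. A \emph{column over} a von Neumann algebra $C$ is an element of $B(\mathbb{C},H_0)\ot C$.

We abbreviate `normal semi-finite faithful' to nsf. The symbols $\sN_F$, $\sM_F$ have their usual meaning for an (operator valued) weight $F$. Let $\phi$ be an nsf weight on $N$, with GNS map $\Lambda_\phi$ in the standard form. We use the following standard facts.
\begin{enumerate}
\item[(W1)] One has $a\in\sN_\phi$ and $\Lambda_\phi(a)=\xi$ iff $J_NbJ_N\xi=aJ_N\Lambda_\phi(b)$ for all $b\in\sN_\phi$.
\item[(W2)] An element $y\in N\ot C$ lies in $\sN_{\phi\ot\iota}$ iff there is a column $\bl$ over $C$ with $\Lambda_\phi((\iota\ot\omega)(y))=(\iota\ot\omega)(\bl)$ for all $\omega$ in a total subset of $C_*$. We then write $\bl=(\Lambda_\phi\ot\iota)(y)$, and $\bl^*\bl=(\phi\ot\iota)(y^*y)$.
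\item[(W3)] Elements of the extended positive cone $C^\ext$ are lower semi-continuous quadratic forms. If such a form agrees on a dense subspace with a bounded one, the two are equal.
\end{enumerate}

For $(M,\Delta)$ we follow \cite{KV2}. Thus $\varphi$ is the left Haar weight, with GNS map $\Lambda$ in $K=\mathscr{L}^2(M)$, and $J,\hJ$ are the modular conjugations of $M,\hM$. The unitary antipode is $R(m)=\hJ m^*\hJ$. The regular corepresentations $W\in M\ot\hM$ and $V\in\hM'\ot M$ satisfy
\begin{gather*}
\Delta(m)=W^*(1\ot m)W=V(m\ot1)V^*,\\
(J\ot\hJ)V(J\ot\hJ)=V^*,\qquad(\hJ\ot\hJ)V(\hJ\ot\hJ)=W_{21}^*.
\end{gather*}
The unitary $u=\hJ J$ has scalar square. Conjugation by $u$ exchanges $M$ with $M'$ and $\hM$ with $\hM'$, and conjugation by $u\ot1$ exchanges $V$ with $W_{21}$. The modular element $\delta$ is group-like, $\delta^{it}$ commutes with $\hJ$, and $\varphi\circ\Ad(\delta^{it})=\nu^t\varphi$, with $\nu$ the scaling constant. A \emph{corepresentation} is an element $U\in B(H)\ot M$ with $(\iota\ot\Delta)(U)=U_{12}U_{13}$. If $U$ is unitary, the closure of its set of slices $(\iota\ot\omega)(U)$ is self-adjoint.

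\section{Preliminaries on equivariant operator valued weights}

We shall need to pass from an invariance property which is known on finite elements only, to a statement about all elements. The first two parts of the next lemma are known, compare \cite{KV1} and \cite{BDS}. For results of a similar nature on invariant weights, see \cite{Kr}.

\begin{Lem}\label{rigid} Let $U\in B(H)\ot M$ be a unitary corepresentation.
\begin{enumerate}
\item If $r\in B(H)$ is a projection and $U(r\ot1)U^*\leq r\ot1$, then equality holds.
\item Every isometric corepresentation $v$ is unitary.
\item Let $k\in B(H)^\ext$, and let $c=(1+k)^{-1/2}$, taken to be zero on the infinite part of $k$. If $(c\ot1)U^*(k\ot1)U(c\ot1)=ckc\ot1$, then $c\ot1$ commutes with $U$.
\end{enumerate}
\end{Lem}

\begin{proof} 1. The space $rH$ is invariant under the slices of $U$, hence also under their adjoints.

2. With $r=vv^*$, we have $V_{23}r_{12}V_{23}^*=v_{12}r_{13}v_{12}^*\leq r_{12}$. Equality holds by the first part, and compressing by $v_{12}$ gives $r=1$.

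3. The form domain of $k\ot1$ is the range of $c\ot1$. By assumption $U$ maps it into itself, isometrically for the form $(1+k)\ot1$. By the first part, $U$ commutes with the support of $c\ot1$, so we may suppose that $c$ is injective. There is then an isometry $v\in B(H)\ot M$ with $(c\ot1)v=U(c\ot1)$. Since $c_1(\iota\ot\Delta)(v)=U_{12}U_{13}c_1=c_1v_{12}v_{13}$, it is a corepresentation, and so it is unitary. Hence $U(c^2\ot1)U^*=c^2\ot1$.
\end{proof}

\begin{Lem}\label{descent} Let $U\in B(H)\ot M$ be a unitary corepresentation, and $\beta(x)=U(x\ot1)U^*$. Let $C\subseteq C_1\subseteq B(H)$ be von Neumann algebras on which $\beta$ restricts to coactions. Let $F$ be an nsf operator valued weight from $C_1$ to $C$ such that
\begin{equation}\label{equiv} F((\iota\ot\omega)\beta(y))=(\iota\ot\omega)\beta(F(y)),\qquad y\in\sM_F^+,\ \omega\in M_*^+.\end{equation}
Then $F$ maps $(C_1^\beta)^+$ into $(C^\beta)^\ext$.
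\end{Lem}

\begin{proof} By polarization and (W3), we have $(F\ot\iota)\beta(y)=\beta(F(y))$ for $y\in\sM_F^+$. Take $x\in(C_1^\beta)^+$, and put $k=F(x)$ and $c=(1+k)^{-1/2}$. Then $y=cxc$ satisfies $F(y)=ckc\leq1$. Therefore $\beta(c)(k\ot1)\beta(c)=\beta(ckc)$, and Lemma \ref{rigid}.3 gives $c\in C^\beta$.
\end{proof}

Now let $\psi_N$ be an nsf weight on $N$, with GNS map $\Gamma$ in $H=\mathscr{L}^2(N)$. Dual to the opposite weight on $N'$, there is an nsf operator valued weight $F$ from $B(H)$ to $N$, and all nsf operator valued weights from $B(H)$ to $N$ arise in this way (\cite{Co}, \cite{Ha}). For $\zeta\in H$, the form $\xi\mapsto\omega_\zeta(F(\xi\xi^*))$ is the closure of $\Gamma(a)\mapsto\|a^*\zeta\|^2$. In particular,
\[F(\Gamma(a)\Gamma(b)^*)=ab^*,\qquad a,b\in\sN_{\psi_N}.\]
Conversely, if $F(\xi\xi^*)\leq1$, then (W1) and approximation in these forms give $\|J_NbJ_N\xi\|\leq\|\Gamma(b)\|$. So $\xi$ is left bounded, and lies in $\Gamma(\sN_{\psi_N})$.

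It follows that each element of $\sM_F^+$ is a sum of operators $\Gamma(a)\Gamma(a)^*$. It also follows, by expanding in an orthonormal basis, that $x\in B(H)$ lies in $\sN_F$ iff there is a column $\Lambda_F(x)\in B(\mathbb{C},H)\ot N$ such that
\begin{equation}\label{LF} x^*\xi=\Gamma\big(\Lambda_F(x)^*(\xi\ot1)\big),\qquad\xi\in H.\end{equation}
We then have $F(x^*by)=\Lambda_F(x)^*(b\ot1)\Lambda_F(y)$ for $x,y\in\sN_F$ and $b\in B(H)$.

\section{Integrable coactions}

Let $\alpha:N\to N\ot M$ be a coaction with fixed point algebra $B$. From now on it is \emph{integrable}: the operator valued weight $T=(\iota\ot\varphi)\alpha$ from $N$ to $B$ is semi-finite. Fix an nsf weight $\mu$ on $B$. Put $\varphi_N=\mu\circ T$, with GNS map $\Lambda_N$ in $H=\mathscr{L}^2(N)$, modular operator $\nabla_N$ and modular group $\sigma^N$. We write $\alpha^\op=\Ad(\Sigma)\circ\alpha$, and realize the crossed product on $K\ot H$ as $D=(\alpha^\op(N)\cup(\hM'\ot1))''$.

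We use the following results. The first two are in Sections 3--5 of \cite{Va1}. The third is Theorem 1.3 and Lemmas 2.3--2.5 of \cite{DC}, none of which assumes that $\alpha$ is Galois.
\begin{enumerate}
\item[(a)] The unitary implementation $U\in B(H)\ot M$ is a corepresentation, with $\alpha(a)=U(a\ot1)U^*$ and $(J_N\ot\hJ)U(J_N\ot\hJ)=U^*$. The modular conjugation of $D$ is $J_D=U_{21}(\hJ\ot J_N)$. For $a\in\sN_{\varphi_N}$ and $\xi\in\mathscr{D}(\delta^{-1/2})$,
\begin{equation}\label{Uphi}(\iota\ot\omega_{\xi,\eta})(U)\Lambda_N(a)=\Lambda_N((\iota\ot\omega_{\delta^{-1/2}\xi,\eta})\alpha(a)).\end{equation}
\item[(b)] There is a normal $^*$-homomorphism $\rho$ of $D$ onto $(J_NBJ_N)'$ with $\rho(\alpha^\op(a))=a$ and $(\rho\ot\iota)(V_{13})=U$. Hence $\rho'(J_DdJ_D)=J_N\rho(d)J_N$ defines a normal $^*$-homomorphism of $D'$ onto $B'$.
\item[(c)] The \emph{Galois isometry} $\tG:H\ot_\mu H\to K\ot H$ sends $\Lambda_N(a)\ot_\mu\eta$ to $(\Lambda\ot\iota)(\alpha^\op(a))\eta$ for $a\in\sN_T\cap\sN_{\varphi_N}$. It satisfies
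\[d\,\tG=\tG(\rho(d)\ot1),\qquad d'\tG=\tG(1\ot\rho'(d')),\qquad d\in D,\ d'\in D'.\]
The projection $p=\tG\tG^*$ is central in $D$, and is the support of $\rho$ and of $\rho'$.
\end{enumerate}
The coaction is \emph{Galois} if $p=1$. In any case $\rho(p)=\rho'(p)=1$. So a $D$-linear map from a multiple of $\rho$ to a multiple of $K\ot H$ factors through $\tG$, and the same holds for $D'$ and $\rho'$.

\begin{Lem}\label{gen} The algebra $D'$ is generated by $1\ot N'$ and the slices of $W_{31}U_{23}$ in the third leg, and
\[\rho'(1\ot a')=a',\qquad(\rho'\ot\iota)(W_{31}U_{23})=U.\]
The space
\[\sE=\{\bc\in B(\mathbb{C},K)\ot N\mid W_{31}U_{23}\bc_{12}=\bc_{12}U_{23}\}\]
consists of the operators $\tG(c\ot_\mu1)$, with $c:\mathscr{L}^2(B)\to H$ bounded and right $B$-linear.
\end{Lem}

\begin{proof} We have $J_D\alpha^\op(a)J_D=1\ot J_NaJ_N$, and
\[(J_D\ot\hJ)V_{13}^*(J_D\ot\hJ)=U_{21}W_{31}U_{21}^*=W_{31}U_{23}\]
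by the corepresentation identity. This gives the first statement. So $\sE$ is the space of $D'$-linear maps $H\to K\ot H$. These are the products of $\tG$ with the $B'$-linear maps $H\to H\ot_\mu H$, and the latter are the maps $c\ot_\mu1$.
\end{proof}

We next look for an nsf weight $\psi_N$ on $N$ whose GNS map satisfies
\begin{equation}\label{inv}(\Gamma\ot\iota)(\alpha(a))=U(\Gamma(a)\ot1),\qquad a\in\sN_{\psi_N}.\end{equation}
Such a weight is \emph{invariant}, meaning that $(\psi_N\ot\iota)\alpha(a)=\psi_N(a)1$ for $a\in\sM_{\psi_N}^+$. If $\delta=1$, we can take $\psi_N=\varphi_N$.

\begin{Prop}\label{psiN} Suppose that $B$ is a direct sum of type I factors, for example $B=\mathbb{C}$. Then there is an nsf weight $\psi_N$ which satisfies (\ref{inv}), and $\nabla_N^{it}\Gamma(a)=\nu^{t/2}\Gamma(\sigma^N_t(a))$ for $a\in\sN_{\psi_N}$.
\end{Prop}

\begin{proof} Conjugating $V(\delta^{it}\ot1)V^*=\delta^{it}\ot\delta^{it}$ by $J\ot\hJ$ gives
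\[(J\delta^{it}J\ot1)V(J\delta^{-it}J\ot1)=V(1\ot\delta^{it}).\]
So $\Ad(J\delta^{it}J\ot1)$ is a continuous flow on $D$ which fixes $\alpha^\op(N)$ pointwise. By continuity it fixes each minimal central projection, and $p$ is a sum of such projections. Hence it induces a flow on $\rho(D)$, which is a direct sum of type I factors. This flow is implemented by a continuous unitary group in $\rho(D)\cap N'$. We write the group as $J_N\delta_N^{it}J_N$, with $\delta_N$ positive, non-singular and affiliated with $N\cap B'$. Then
\[(J_N\delta_N^{it}J_N\ot1)U(J_N\delta_N^{-it}J_N\ot1)=U(1\ot\delta^{it}),\]
and conjugation by $J_N\ot\hJ$ turns this into $\alpha(\delta_N^{it})=\delta_N^{it}\ot\delta^{it}$. It follows that $T\circ\Ad(\delta_N^{it})=\nu^tT$. Thus $\varphi_N\circ\Ad(\delta_N^{it})=\nu^t\varphi_N$, that is, $\sigma^N_s(\delta_N^{it})=\nu^{ist}\delta_N^{it}$.

We finish as in Theorem 3.18 of \cite{DC}. By \cite{Va2}, there is an nsf weight $\psi_N=\varphi_N(\delta_N^{1/2}\cdot\delta_N^{1/2})$. The elements $a$ for which $a\delta_N^{1/2}$ has a bounded closure $b\in\sN_{\varphi_N}$ form a core for $\Gamma$, and $\Gamma(a)=\Lambda_N(b)$ up to a constant phase. This gives the formula for $\nabla_N^{it}$. For such $a$ and for $\xi\in\mathscr{D}(\delta^{-1/2})$, we have
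\[(\iota\ot\omega_{\xi,\eta})(\alpha(a))\,\delta_N^{1/2}\subseteq(\iota\ot\omega_{\delta^{-1/2}\xi,\eta})\alpha(b).\]
Now (\ref{inv}) follows from (\ref{Uphi}) and the closedness of $\Gamma$.
\end{proof}

Extend $\alpha$ to the coaction $\beta(x)=U(x\ot1)U^*$ on $B(H)$, and put
\[\hP=B(H)^\beta,\qquad E=(\iota\ot\varphi)\beta.\]
Then $N\cap\hP=B$ and $J_N\hP J_N=\hP$. The map $E$ is a normal faithful operator valued weight from $B(H)$ to $\hP$ (\cite{Va1}, Proposition 1.3), and it extends $T$. Note that $\bc^*(1\ot x)\bc\in\hP$ for $x\in\hP$ and $\bc\in\sE$.

\begin{Theorem}\label{haar} Let $\psi_N$ satisfy (\ref{inv}), and let $F$ be the associated operator valued weight from $B(H)$ to $N$. Then $F$ restricts to an nsf operator valued weight $\hT$ from $\hP$ to $B$, and
\begin{align}
\hT(\bc^*(1\ot x)\bc)&=\bc^*(1\ot\hT(x))\bc,&&x\in\hP^+,\ \bc\in\sE,\label{left}\\
\hT(E(y))&=T(F(y)),&&y\in\sM_E^+\cap\sM_F^+.\label{square}
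\end{align}
\end{Theorem}

\begin{proof} Let $a\in\sN_{\psi_N}$ and $\eta\in K$. Let $(e_k)$ be an orthonormal basis of $K$, and put $a_k=(\iota\ot\omega_{e_k,\eta})\alpha(a)$. By (\ref{inv}),
\[(\iota\ot\omega_\eta)\beta(\Gamma(a)\Gamma(a)^*)=\sum_k\Gamma(a_k)\Gamma(a_k)^*.\]
The image of this under $F$ is $\sum_ka_ka_k^*=(\iota\ot\omega_\eta)\alpha(aa^*)$. By summation, $F$ satisfies (\ref{equiv}). So Lemma \ref{descent} shows that $\hT$ takes values in $B^\ext$. It is clearly normal, faithful and $B$-bimodular. Writing $\varphi$ as a sum of normal positive functionals, we get (\ref{square}) from (\ref{equiv}).

If $y\in\sM_F^+$ and $a\in\sN_T$, then $a^*ya\in\sM_E^+\cap\sM_F^+$, and $\hT(E(a^*ya))=T(a^*F(y)a)$ is bounded. Suppose that a projection $e\in\hP$ annihilates all these $E(a^*ya)$. Since $E$ is faithful, $y^{1/2}ae=0$ for all $y$ and $a$. Since $F$ and $T$ are semi-finite, $e=0$. Hence $\hT$ is semi-finite.

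Finally, write $\bc=\sum_ke_k\ot c_k$ with $c_k\in N$. Then (\ref{left}) is the identity $F(\sum c_k^*xc_k)=\sum c_k^*F(x)c_k$.
\end{proof}

\section{Reflecting across an ergodic integrable coaction}

We use the following von Neumann algebraic variant of the notions in \cite{CV} and \cite{DVD}.

\begin{Def}\label{hyp} A \emph{locally compact quantum hypergroup} is a von Neumann algebra $Q$ with
\begin{enumerate}
\item a normal unital completely positive coassociative map $\Delta_Q:Q\to Q\ot Q$,
\item an involutive $^*$-anti-automorphism $R_Q$ and a continuous one-parameter group of automorphisms $\tau^Q$ commuting with it, such that $\Delta_QR_Q=(R_Q\ot R_Q)\Delta_Q^\op$ and $\Delta_Q\tau^Q_t=(\tau^Q_t\ot\tau^Q_t)\Delta_Q$,
\item an nsf weight $\varphi_Q$ with $\varphi_Q((\omega\ot\iota)\Delta_Q(x))=\omega(1)\varphi_Q(x)$ for all $x\in Q^+$ and $\omega\in Q_*^+$,
\end{enumerate}
such that \emph{strong left invariance} holds for the antipode $S_Q=R_Q\tau^Q_{-i/2}$: for $x,y\in\sN_{\varphi_Q}$, the element $(\iota\ot\varphi_Q)(\Delta_Q(x^*)(1\ot y))$ is in $\mathscr{D}(S_Q)$, with image $(\iota\ot\varphi_Q)((1\ot x^*)\Delta_Q(y))$.
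\end{Def}

These slices exist because $\Delta_Q(x)^*\Delta_Q(x)\leq\Delta_Q(x^*x)$. The weight $\varphi_Q\circ R_Q$ has the corresponding right invariance properties.

In this section and the next, $\alpha$ is ergodic and integrable, $\varphi_N=T$, and $\psi_N$ is the weight of Proposition \ref{psiN}. Both $\rho$ and $\rho'$ now map onto $B(H)$, and $\sE=\{\tG(\xi\ot1)\mid\xi\in H\}$. The isometry $\tG:H\ot H\to K\ot H$ satisfies
\begin{align}
&\tG(a\ot1)=\alpha^\op(a)\tG,&&\tG_{12}U_{13}=V_{13}\tG_{12},\label{G1}\\
&\tG\in B(H,K)\ot N,&&\tG_{12}U_{23}=W_{31}U_{23}\tG_{12},\label{G2}\\
&\tG\,\Sigma(J_N\ot J_N)=J_D\tG,&&\tG(\nabla_N^{it}\ot\nabla_N^{it})=(q^{it}\ot\nabla_N^{it})\tG.\label{G3}
\end{align}
The first two lines restate (c). The third is Lemma 2.4 of \cite{DC}. In it, $q\ot\nabla_N$ is the modular operator of the dual weight on $D$, so that $q^{it}\ot\nabla_N^{it}$ commutes with $J_D$. For $x\in\hP$, put
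\[\Delta_{\hP}(x)=\tG^*(1\ot x)\tG,\qquad R_{\hP}(x)=J_Nx^*J_N,\qquad\tau^{\hP}_t(x)=\nabla_N^{it}x\nabla_N^{-it}.\]
Let $\varphi_{\hP}$ be the weight $\hT$ of Theorem \ref{haar}.

\begin{Lem}\label{struct} These data satisfy conditions 1--3 of Definition \ref{hyp}, and $\varphi_{\hP}\circ\tau_t^{\hP}=\nu^t\varphi_{\hP}$.\end{Lem}

\begin{proof} By (\ref{G1}) and (\ref{G2}), $\Delta_{\hP}(x)_{12}$ commutes with $U_{13}$ and $U_{23}$, so $\Delta_{\hP}(x)\in\hP\ot\hP$. The same relations give
\[\tG_{23}\tG_{12}=(\iota\ot\alpha^\op)(\tG)\,\tG_{23}=W_{21}^*\tG_{13}\tG_{23}.\]
Compressing $1\ot1\ot x$ by the two sides yields coassociativity.

Since $q^{it}\ot\nabla_N^{it}$ commutes with $J_D$, we have $(\nabla_N^{it}\ot q^{it})U=U(\nabla_N^{it}\ot\hJ q^{it}\hJ)$. So $\tau_t^{\hP}$ preserves $\hP$. Also, $J_D(1\ot x)J_D=1\ot J_NxJ_N$ for $x\in\hP$. The second condition now follows from (\ref{G3}).

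For $\bc=\tG(\xi\ot1)$, we have $\bc^*(1\ot x)\bc=(\omega_\xi\ot\iota)\Delta_{\hP}(x)$. So (\ref{left}) is the third condition. Finally, Proposition \ref{psiN} gives $F(\nabla_N^{it}y\nabla_N^{-it})=\nu^t\sigma^N_t(F(y))$ for $y=\Gamma(a)\Gamma(a)^*$. This then holds for all $y\in\sM_F^+$ and all $t$, which proves the last claim.
\end{proof}

For $x,y\in\sN_{\varphi_{\hP}}$, write $A(x,y)=(\iota\ot\varphi_{\hP})(\Delta_{\hP}(x^*)(1\ot y))\in\hP$.

\begin{Prop}\label{Axy} For $a\in\sN_{\varphi_N}$, we have $F(x^*ay)\in\sN_{\varphi_N}$ and
\[A(x,y)\Lambda_N(a)=\Lambda_N(F(x^*ay)).\]
\end{Prop}

\begin{proof} Let also $b\in\sN_{\varphi_N}$. By the definition of $\tG$,
\[(\omega_{\Lambda_N(a),\Lambda_N(b)}\ot\iota)\Delta_{\hP}(x^*)=(\iota\ot\varphi)(\alpha(b^*)(x^*\ot1)\alpha(a))=E(b^*x^*a).\]
Both $xb$ and $ay$ lie in $\sN_E\cap\sN_F$. On this space, the quadratic forms $\varphi_{\hP}(E(z^*z))$ and $\varphi_N(F(z^*z))$ agree by (\ref{square}). They are finite at $xb$ and at $ay$, with values $\varphi_{\hP}(x^*x)\varphi_N(b^*b)$ and $\varphi_N(a^*a)\varphi_{\hP}(y^*y)$. So polarization gives
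\[\langle A(x,y)\Lambda_N(a),\Lambda_N(b)\rangle=\varphi_{\hP}(E(b^*x^*ay))=\varphi_N(b^*F(x^*ay)).\]
It remains to note that $F(x^*ay)^*F(x^*ay)\leq\varphi_{\hP}(x^*x)F(y^*a^*ay)$, which has finite weight.
\end{proof}

\begin{Theorem}\label{main} For every ergodic integrable coaction of a locally compact quantum group, $(\hP,\Delta_{\hP},R_{\hP},\tau^{\hP},\varphi_{\hP})$ is a locally compact quantum hypergroup. In particular, $(\hP,\Delta_{\hP})$ has nsf left and right invariant weights.
\end{Theorem}

\begin{proof} Only strong invariance is left. For $a\in\sN_{\varphi_N}\cap\sN_{\varphi_N}^*$, we have $F(x^*ay)^*=F(y^*a^*x)$. The corresponding vectors $\Lambda_N(a)$ form a core for $\nabla_N^{1/2}$, so Proposition \ref{Axy} gives
\[A(y,x)J_N\nabla_N^{1/2}\subseteq J_N\nabla_N^{1/2}A(x,y).\]
This says that $A(x,y)$ is in the domain of $\tau^{\hP}_{-i/2}$, with image $J_NA(y,x)J_N$. Hence $S_{\hP}(A(x,y))=A(y,x)^*$, as required.
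\end{proof}

If $\alpha$ is Galois, $\Delta_{\hP}$ is a faithful $^*$-homomorphism, and we recover De Commer's theorem that $\hP$ is a locally compact quantum group.

\emph{Remarks:} 1. Multiplicativity can fail. For the permutation action of $S_3$ on $\mathbb{C}^3$, we get $\hP=\mathbb{C}^2$, and the Haar masses of the two points are in the ratio $1:2$.

2. Let $\pi$ be an irreducible square integrable projective representation of a locally compact group. Then $\Ad\,\pi$ is ergodic and integrable, so the commutant of $\pi\ot\overline{\pi}$ is a locally compact quantum hypergroup. This action is Galois only if the twisted group von Neumann algebra is a factor. For instance, it is never Galois for the discrete series of $SL(2,\mathbb{R})$.

\section{The dual quantum hypergroup}

The algebra $N'$ carries the left coaction $\overline{\alpha}(a')=U_{21}^*(1\ot a')U_{21}$. Consider the cotensor product
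\[P=\{z\in N\ot N'\mid(\alpha\ot\iota)(z)=(\iota\ot\overline{\alpha})(z)\}.\]
The condition says that $z_{12}$ commutes with $U_{23}U_{13}$. The use of $\tG$ to define a comultiplication on $P$ in this generality is due to De Ro \cite{DR}. We give the construction in the form we need. Put
\[\theta(m)=\tG^*(umu^*\ot1)\tG\quad(m\in M),\qquad\gamma=(\iota\ot\theta)\alpha,\qquad\Delta_P=(\gamma\ot\iota)_{\mid P}.\]
On a tensor product of copies of $N$, $N'$ and $M$, let $r$ be the anti-isomorphism which reverses the order of the factors, applies $a\mapsto J_Na^*J_N$ to $N$ and $N'$, and applies $R$ to $M$. Then $r\alpha=\overline{\alpha}r$, so $r$ restricts to an involution $R_P$ of $P$.

\begin{Lem}\label{DP} The map $\gamma$ is normal, unital and completely positive from $N$ to $P\ot N$, and $(\iota\ot\alpha)\gamma=(\gamma\ot\iota)\alpha$. The map $\Delta_P$ takes values in $P\ot P$, is coassociative, and satisfies $\Delta_PR_P=(R_P\ot R_P)\Delta_P^\op$.
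\end{Lem}

\begin{proof} Since $umu^*\in M'$, and $\Ad(u\ot1)$ exchanges $V$ and $W_{21}$, the relations (\ref{G1}) and (\ref{G2}) give
\[\theta(M)\subseteq N'\ot N,\qquad(\overline{\alpha}\ot\iota)\theta=(\iota\ot\theta)\Delta,\qquad(\iota\ot\alpha)\theta=(\theta\ot\iota)\Delta.\]
This yields the claims on $\gamma$, and then $\Delta_P(P)\subseteq P\ot P$. Both $(\iota\ot\gamma)\gamma$ and $(\Delta_P\ot\iota)\gamma$ equal $(\gamma\ot\theta)\alpha$, so $\Delta_P$ is coassociative. By (\ref{G3}),
\begin{equation}\label{flip}\Sigma(J_N\ot J_N)\theta(m)(J_N\ot J_N)\Sigma=\tG^*(JmJ\ot1)\tG.\end{equation}
As $uR(m^*)u^*=JmJ$, this means $r\theta=\theta r$. On $P$ we have
\[\Delta_P=(\iota\ot\theta\ot\iota)(\alpha\ot\iota)=(\iota\ot\theta\ot\iota)(\iota\ot\overline{\alpha}),\]
and so $r\Delta_P=\Delta_Pr$.
\end{proof}

\begin{Prop}\label{psiP} The restriction $\psi_P$ of $\psi_N\ot\iota$ to $P$ is a scalar valued, right invariant nsf weight. Hence $\varphi_P=\psi_P\circ R_P$ is a left invariant nsf weight.
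\end{Prop}

\begin{proof} By (\ref{inv}) and (W2), for $y\in\sN_{\psi_N\ot\iota}\subseteq N\ot N'$ we have
\begin{equation}\label{ampl}(\Gamma\ot\iota\ot\iota)(U_{13}y_{12}U_{13}^*)=U_{13}(\Gamma\ot\iota)(y)_{12}.\end{equation}
Let $z\in P^+$, $k=(\psi_N\ot\iota)(z)$, $c=(1+k)^{-1/2}$ and $y=z^{1/2}(1\ot c)$. Then
\[U_{13}(y^*y)_{12}U_{13}^*=c_2U_{23}^*z_{12}U_{23}c_2.\]
Applying $\psi_N\ot\iota\ot\iota$ and using (\ref{ampl}), we get the hypothesis of Lemma \ref{rigid}.3. So $c\in N'\cap\hP=\mathbb{C}$, and $k$ is a scalar.

Thus $\psi_P$ is a normal faithful weight, and $\psi_P(z)=\psi_N((\iota\ot\chi)(z))$ for every normal state $\chi$ on $N'$. For a normal state $\omega$ on $N\ot N'$, we have $(\iota\ot\omega)\Delta_P(z)=(\iota\ot\Phi)(z)$, where $\Phi=(\iota\ot\omega)(\theta\ot\iota)\overline{\alpha}$. Since $\chi\circ\Phi$ is again a normal state, $\psi_P$ is right invariant.

For a normal state $\omega$ on $N$ and $a\in\sM_{\psi_N}^+$, invariance of $\psi_N$ gives $\psi_P((\iota\ot\omega)\gamma(a))=\psi_N(a)$. These elements increase to $1$ when $a$ does, so $\psi_P$ is semi-finite.
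\end{proof}

We now realize the GNS spaces of $P$ and $\hP$ on spaces of equivariant columns. These are analogues of the multiplicity spaces used for compact quantum groups (see \cite{PR}, \cite{DR}). Put
\begin{align*}
\sL&=\{\bm\in B(\mathbb{C},H)\ot N\mid U_{13}U_{23}\bm_{12}=\bm_{12}U_{23}\},\\
\sL'&=\{\bl\in B(\mathbb{C},H)\ot N'\mid U_{23}U_{13}\bl_{12}=\bl_{12}U_{23}\}.
\end{align*}
By ergodicity, both are Hilbert spaces for $\langle\bm,\tilde{\bm}\rangle1=\tilde{\bm}^*\bm$. The map $\bl\mapsto(J_N\ot J_N)\bl J_N$ is an anti-unitary from $\sL'$ onto $\sL$. The algebra $P$ acts normally on $\sL'$ by left multiplication. Write $U'=(1\ot u)U(1\ot u^*)\in B(H)\ot M'$.

\begin{Lem}\label{frob} There is a unitary $\sL'\to\sL$, $\bl\mapsto\bm$, determined by
\[\tG_{23}\bl_{12}=U'_{12}\tG_{23}\bm_{13}.\]
It satisfies $(\omega_\bl\ot\iota)\gamma(a)=\bm^*(a\ot1)\bm$ for $a\in N$.
\end{Lem}

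\begin{proof} Both sides are operators from $H\ot H$, with legs numbered $2,3$, to $H\ot K\ot H$. The corepresentation identity gives $V_{24}U_{12}=U_{12}U_{14}V_{24}$ and $U_{12}W_{42}=W_{42}U_{14}U_{12}$. Conjugating by $u$ in the second leg,
\[W_{42}U'_{12}=U'_{12}U_{14}W_{42},\qquad U'_{12}V_{24}=V_{24}U_{14}U'_{12}.\]
Let $\bm\in\sL$ and $Y=U'_{12}\tG_{23}\bm_{13}$. Together with (\ref{G1}) and (\ref{G2}), these identities give, for $a\in N$ and $a'\in N'$,
\begin{align*}
Ya_2&=\alpha^\op(a)_{23}Y,&YU_{24}&=V_{24}U_{14}Y,\\
Ya'_3&=a'_3Y,&YU_{34}&=W_{42}U_{34}Y.
\end{align*}
The second line says that $Y$ is $D'$-linear. So $Y$ factors through $\tG_{23}$, and since $\rho'(D')=B(H)$, we have $Y=\tG_{23}\bl_{12}$ for some operator $\bl$. The first line then says that $\bl\in\sL'$.

Conversely, if $\bl\in\sL'$, then $Y=\tG_{23}\bl_{12}$ satisfies the four relations. By the first line, $U'^*_{12}Y$ is $D$-linear, and hence of the form $\tG_{23}\bm_{13}$. By the second line, $\bm\in\sL$. The correspondence is clearly linear and isometric. The last claim holds because $\gamma(a)=\tG_{23}^*U'_{12}a_1U'^*_{12}\tG_{23}$.
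\end{proof}

Let $\widehat{\pi}_l(m)=\rho(m\ot1)$ for $m\in\hM'$. The formulas for $U^*$ and $V^*$ give $J_N\widehat{\pi}_l(m)J_N=\widehat{\pi}_l(JmJ)$. Let $\widehat{N}$ be the space of $\hM'$-linear maps $K\to H$. Then $J_N\widehat{N}J=\widehat{N}$. As $\widehat{\pi}_l$ is normal, there are $s_i\in\widehat{N}$ with $\sum s_is_i^*=1$. An operator $t\in\widehat{N}u$ intertwines $W_{21}$ with $U$, so
\[[t,\xi]=(t\ot1)\tG(\xi\ot1)\in\sL,\qquad t\in\widehat{N}u,\ \xi\in H.\]

\begin{Lem}\label{gns}\begin{enumerate}
\item The vectors $[t,\xi]$ are total in $\sL$, and $\widehat{\pi}(x)[t,\xi]=[t,x\xi]$ defines a faithful normal representation of $\hP$ on $\sL$.
\item The restriction $\Lambda_{\hP}$ of $\Lambda_F$ to $\sN_{\varphi_{\hP}}$ is a GNS map for $\varphi_{\hP}$ with dense range in $\sL$.
\item The restriction $\Gamma_P$ of $\Gamma\ot\iota$ to $\sN_{\psi_P}$ is a GNS map for $\psi_P$ with dense range in $\sL'$.
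\end{enumerate}
\end{Lem}

\begin{proof} 1. Put $t_i=s_iu$. If $\bm\in\sL$, then $(t_i^*\ot1)\bm$ is in $\sE$, and so equals $\tG(\xi_i\ot1)$ for some $\xi_i$. Hence $\bm=\sum[t_i,\xi_i]$. For $t,t'\in\widehat{N}u$ we have $t'^*t\in\hM'$, and
\[\langle[t,\xi],[t',\xi']\rangle=\langle\widehat{\pi}_l(t'^*t)\xi,\xi'\rangle.\]
Since $\hP=\widehat{\pi}_l(\hM')'$, it follows that $\widehat{\pi}$ is well defined and normal. The support $e$ of $\widehat{\pi}_l$ commutes with $\hJ$ and $J$. So the $t'^*t$ span a $\sigma$-weakly dense subspace of $u^*e\hM u=e\hM'$, and $\widehat{\pi}$ is faithful.

2. By (\ref{LF}) and (\ref{inv}), an element $x\in\sN_F$ lies in $\hP$ iff $(\iota\ot\alpha)(\Lambda_F(x)^*)=\Lambda_F(x)^*_{12}U_{13}$, that is, iff $\Lambda_F(x)\in\sL$. For density, take $a\in\sN_{\psi_N}$ and $\eta\in H$, and put $\bc=\tG(\eta\ot1)$ and $\bm=[t,a^*\eta]$. Such $\bm$ are total in $\sL$. For $\xi\in H$, we have $\bm^*(\xi\ot1)=\bc^*\alpha^\op(a)(t^*\xi\ot1)$. Expand this in a basis of $K$. By (\ref{inv}) and closedness of $\Gamma$, it lies in $\sN_{\psi_N}$, with image $\bc^*U_{21}(t^*\xi\ot\Gamma(a))$. This is bounded in $\xi$, so $\bm=\Lambda_F(x)$ for some $x$, by (\ref{LF}).

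3. The range lies in $\sL'$ by (\ref{ampl}). For $a\in\sN_{\psi_N}$, (\ref{inv}) gives
\[(\Gamma\ot\iota\ot\iota)\gamma(a)=\tG_{23}^*U'_{12}\tG_{23}(\Gamma(a)\ot1\ot1).\]
If $\bl$ corresponds to $\bm$, we get $\langle\Gamma_P((\iota\ot\omega)\gamma(a)),\bl\rangle=\omega(\bm^*(\Gamma(a)\ot1))$ for $\omega\in N_*$. This vanishes for all $a$ and $\omega$ only if $\bm=0$.
\end{proof}

So we may take $\mathscr{L}^2(\hP)=\sL$. Transporting the action of $P$ on $\sL'$ by Lemma \ref{frob}, we get a faithful normal representation $\pi$ of $P$ on $\mathscr{L}^2(\hP)$. We may also take $\mathscr{L}^2(P)=\sL$, using the GNS map $\Lambda_P(z)=(J_N\ot J_N)\Gamma_P(R_P(z^*))J_N$ for $\varphi_P$. With $\Gamma'(J_NaJ_N)=J_N\Gamma(a)$, it is given by
\begin{equation}\label{LP}(\iota\ot\omega)(\Lambda_P(z))=\Gamma'((\omega\ot\iota)(z)),\qquad\omega\in N_*.\end{equation}
The pairing between $\hP$ and $P$ will be the contraction
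\[X=\tG'^*_{13}\tG_{12}\in B(H)\ot N\ot N',\qquad\text{where }\tG'=(J\ot J_N)\tG(J_N\ot J_N).\]

\begin{Lem}\label{X} We have $X\in\hP\ot P$ and $(R_{\hP}\ot R_P)(X)=X$. The operators $A_\omega=(\iota\ot\omega)(X)$, for $\omega\in P_*$, are $\sigma$-weakly dense in $\hP$, and
\begin{equation}\label{Aom}A_\omega\Lambda_N(a)=\Lambda_N((\omega\ot\iota)\gamma(a)),\qquad a\in\sN_{\varphi_N}.\end{equation}
\end{Lem}

\begin{proof} By definition, $(\iota\ot\omega_1)(\t G)\Lambda_N(a)=\Lambda((\omega_1\ot\iota)\alpha(a))$ for $\omega_1\in N_*$. Let $m\in\sN_\varphi$. By (W1) and (\ref{G1}),
\[\tG^*(JmJ\ot1)\tG(\Lambda_N(a)\ot\eta)=\tG^*\alpha^\op(a)(J\Lambda(m)\ot\eta)=(a\ot1)\tG^*(J\Lambda(m)\ot\eta).\]
Insert (\ref{flip}), slice the second leg and use (W1) again. This gives
\[\Lambda_N((\omega_2\ot\iota)\theta(m))=(\iota\ot\omega_2)(\tG'^*)\Lambda(m),\qquad\omega_2\in N'_*.\]
So (\ref{Aom}) holds for $\omega=\omega_1\ot\omega_2$, and by closedness for all $\omega\in(N\ot N')_*$. In particular $(\iota\ot\omega)(X)$ depends only on $\omega_{\mid P}$, so that $X\in B(H)\ot P$.

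By (\ref{G1}), the slices $(\iota\ot\omega_1)(\tG)$ lie in $\widehat{N}^*$. By (\ref{G2}), their $\sigma$-weak closure is a left $\hM$-module, and so it equals $\widehat{N}^*f$ for a projection $f\in\hP$. As $\tG$ is isometric, $f=1$. The slices of $\tG'^*$ are then $\sigma$-weakly dense in $J_N\widehat{N}J=\widehat{N}$. Hence the closure of the $A_\omega$ is the closed span of $\widehat{N}\widehat{N}^*$, which is $\hP$. The invariance under $R_{\hP}\ot R_P$ is immediate from the formula for $X$.
\end{proof}

\begin{Theorem}\label{dual} Let $\alpha$ be an ergodic integrable coaction.
\begin{enumerate}
\item For $z\in\sN_{\varphi_P}$, $x\in\sN_{\varphi_{\hP}}$, $\omega\in P_*$ and $\chi\in\hP_*$,
\begin{align*}
\Lambda_P((\omega\ot\iota)\Delta_P(z))&=\widehat{\pi}((\iota\ot\omega)(X))\Lambda_P(z),\\
\Lambda_{\hP}((\chi\ot\iota)\Delta_{\hP}(x))&=\pi((\chi\ot\iota)(X^*))\Lambda_{\hP}(x).
\end{align*}
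\item We have $(\Delta_{\hP}\ot\iota)(X)=X_{13}X_{23}$ and $(\iota\ot\Delta_P)(X)=X_{13}X_{12}$.
\item The slices of $X$ are $\sigma$-weakly dense in $\hP$ and in $P$.
\item There is a flow $\tau^P$ such that $(P,\Delta_P,R_P,\tau^P,\varphi_P)$ is a locally compact quantum hypergroup.
\end{enumerate}
\end{Theorem}

Thus each of $P$ and $\hP$ is the $\sigma$-weak closure of the left convolution operators of the other, and the product of each is dual to the comultiplication of the other. For $N=M$, one finds $X=\widehat{W}$, and this is the usual Pontryagin duality.

\begin{proof} 1. The map $\Psi=(\omega\ot\iota)\gamma$ is normal, completely bounded and commutes with $\alpha$. So (\ref{Aom}) gives $(\iota\ot\Psi)([t,\xi])=[t,A_\omega\xi]$ for $\xi=\Lambda_N(a)$. By continuity, $\iota\ot\Psi=\widehat{\pi}(A_\omega)$ on $\sL$. Since $(\omega\ot\iota)\Delta_P=\Psi\ot\iota$, the first formula follows from (\ref{LP}).

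Next let $\omega=\omega_{\Lambda_{\hP}(y),\Lambda_{\hP}(x)}\circ\pi$. Lemma \ref{frob} gives $(\omega\ot\iota)\gamma(a)=F(x^*ay)$. So by (\ref{Aom}) and Proposition \ref{Axy},
\begin{equation}\label{AA}A_\omega=A(x,y).\end{equation}
Applying $\overline{\chi}$ and letting $y$ vary, we get the second formula.

2. This follows from the first part, coassociativity, and the faithfulness of $\pi$ and $\widehat{\pi}$.

3. For $\hP$, see Lemma \ref{X}. Let $P_0$ be the $\sigma$-weak closure of the slices $(\chi\ot\iota)(X)$. It is an algebra by the second part. For $a,b\in\sN_{\varphi_N}$, (\ref{Aom}) and (W1) give
\[(\omega_{\Lambda_N(a),J_Nb^*J_N\eta}\ot\iota)(X)=(\iota\ot\omega_{J_N\Lambda_N(b),\eta})\gamma(a).\]
So $P_0$ is also the closed span of the slices $(\iota\ot\omega)\gamma(a)$. Hence it is a unital von Neumann subalgebra, and $\Delta_P(P)\subseteq P_0\ot P$. By the proof of Proposition \ref{psiP}, $\psi_P$ is semi-finite on $P_0$. Put $P_1=R_P(P_0)$. Then $\varphi_P$ is semi-finite on $P_1$, and $\Delta_P(P)\subseteq P\ot P_1$.

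By (\ref{AA}), Theorem \ref{main} and closedness of the antipode,
\begin{equation}\label{SA}S_{\hP}(A_\omega)=A_{\overline{\omega}}^*=(\iota\ot\omega)(X^*),\qquad\omega\in P_*.\end{equation}
By Lemma \ref{struct},
\begin{equation}\label{tA}\tau_t^{\hP}(A(x,y))=\nu^{-t}A(\tau_t^{\hP}(x),\tau_t^{\hP}(y)).\end{equation}
The span of the $A(x,y)$ is therefore a $\sigma$-weakly dense, $\tau^{\hP}$-invariant subspace of $\mathscr{D}(S_{\hP})$, and so it is a $\sigma$-weak core. Since $S_{\hP}(1)=1$, there is a net $\omega_i$ such that $A_{\omega_i}\to1$ and $A_{\overline{\omega}_i}\to1$ $\sigma$-weakly.

For $z\in\sN_{\varphi_P}\cap\sN_{\varphi_P}^*$, put $z_i=(\omega_i\ot\iota)\Delta_P(z)\in P_1$. By the first part, $\Lambda_P(z_i)\to\Lambda_P(z)$ and $\Lambda_P(z_i^*)\to\Lambda_P(z^*)$ weakly. So $\varphi_P$ and its restriction to $P_1$ have the same GNS space and the same Tomita operator. They then have the same modular conjugation $J_P$, and $P_1'=J_PP_1J_P\subseteq P'$. Hence $P_1=P$, and $P_0=P$.

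4. The formula $v_t\Lambda_{\hP}(x)=\nu^{-t/2}\Lambda_{\hP}(\tau^{\hP}_t(x))$ defines a continuous unitary group. By (\ref{AA}) and (\ref{tA}), $(\iota\ot\pi)(X)$ is fixed by $\tau^{\hP}_t\ot\Ad(v_t)$. By the third part, $\Ad(v_t)$ then induces a flow $\tau^P$ on $P$, with
\[(\tau_t^{\hP}\ot\tau_t^P)(X)=X.\]
Its compatibility with $R_P$ and $\Delta_P$ holds on slices of $X$, by Lemma \ref{X} and the second part, and hence everywhere.

For $\chi\in\hP_*$ and $\omega\in P_*$, we have $\omega(\tau^P_t((\chi\ot\iota)(X)))=\chi(\tau^{\hP}_{-t}(A_\omega))$. By (\ref{SA}), this function has a bounded continuous extension to $0\leq\mathrm{Im}\,t\leq1/2$, analytic in the interior. Its value at $i/2$ is $(\chi R_{\hP}\ot\omega)(X^*)=(\chi\ot\omega R_P)(X^*)$. So $\tau^P_{i/2}((\chi\ot\iota)(X))=R_P((\chi\ot\iota)(X^*))$, that is,
\[S_P((\chi\ot\iota)(X^*))=(\chi\ot\iota)(X).\]
For $\chi=\omega_{\Lambda_P(z),\Lambda_P(w)}\circ\widehat{\pi}$, the first part identifies this with strong left invariance.
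\end{proof}

\section{Non-ergodic coactions}

We return to a general integrable coaction, with $\Delta_{\hP}(x)=\tG^*(1\ot x)\tG$ acting on $H\ot_\mu H$. For a Galois coaction, this makes $\hP$ a Hopf bimodule over $B$ (\cite{DC}, Section 4). To be a measured quantum groupoid, it needs in particular an nsf operator valued weight $\hT$ from $\hP$ to $B$ which is \emph{left invariant}:
\[(\iota*\hT)\Delta_{\hP}(x)=\hT(x)\ot_\mu1,\qquad x\in\sM_{\hT}^+\]
(see Section 2.2 of \cite{En2}). Compressing by the operators $c\ot_\mu1$ of Lemma \ref{gen}, we see that this condition is (\ref{left}) for $x\in\sM_{\hT}^+$.

We use two more known facts about the unitary implementation. First, every invariant nsf weight satisfies (\ref{inv}) (\cite{En1}, Section 7, in the setting of quantum groupoids). Second, if $w\in N\ot M$ is a unitary $\alpha$-cocycle, then the unitary implementation of $\Ad(w)\circ\alpha$ is $wU(J_N\ot\hJ)w^*(J_N\ot\hJ)$ (\cite{Va1}, Proposition 4.2).

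\begin{Theorem}\label{conv} Let $\alpha$ be an integrable coaction. If $N$ has an invariant nsf weight, then $\hP$ has a left invariant nsf operator valued weight. This applies whenever $(M,\Delta)$ is unimodular, or $B$ is a direct sum of type I factors. If $\alpha$ is Galois, the converse holds.
\end{Theorem}

\begin{proof} The direct statements are Theorem \ref{haar} and Proposition \ref{psiN}. So let $\alpha$ be Galois, and let $\hT$ be a left invariant nsf operator valued weight.

\emph{Step 1: transporting $\hT$ to the crossed products.} Let $D_1\supseteq D$ be the commutant of the slices of $W_{31}U_{23}$. It contains $\beta^\op(B(H))$, since $W_{31}U_{23}=U_{21}W_{31}U_{21}^*$. As $\rho'$ is faithful, there are $\be_i\in\sE$, $i\in I$, with $\sum\be_i\be_i^*=1$. Let $\be:\ell^2(I)\ot H\to K\ot H$ be the corresponding coisometry. The map $Y\mapsto\be^*Y\be$ identifies $D\subseteq D_1$ with the corner of $B(\ell^2(I))\ot B\subseteq B(\ell^2(I))\ot\hP$ cut out by $\be^*\be$. Hence
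\[\tilde{F}(Y)=\be\,(\iota\ot\hT)(\be^*Y\be)\,\be^*\]
is an nsf operator valued weight from $D_1$ to $D$, and
\begin{equation}\label{Ft}\bb^*\tilde{F}(Y)\bb=\hT(\bb^*Y\bb),\qquad\bb\in\sE,\ Y\in D_1^+.\end{equation}
By polarization and (W3), these compressions suffice to identify $\tilde{F}(Y)$ with a given bounded operator. In particular, left invariance gives $\tilde{F}(1\ot x)=1\ot\hT(x)$ for $x\in\sM_{\hT}^+$.

\emph{Step 2: equivariance for the dual coaction.} Let $\widehat{V}\in M'\ot\hM$ be the right regular corepresentation of $\hM$, and put $\widehat{\beta}(Y)=\widehat{V}_{13}^*Y_{12}\widehat{V}_{13}$. Here $\widehat{V}^*$ is a unitary corepresentation of $(\hM,\widehat{\Delta}^\op)$. From $(\iota\ot\widehat{\Delta})(W)=W_{13}W_{12}$, we get
\[\widehat{V}_{13}\,W_{41}U_{24}=W_{43}\,W_{41}U_{24}\,\widehat{V}_{13}.\]
This shows that $\widehat{\beta}$ restricts to coactions on $D_1$ and $D$. It also shows that, for $\bb\in\sE$ and $\eta\in K$, the columns $\bc_i=\Sigma\,(\be_i^*\ot1)\widehat{V}_{13}(\bb\ot\eta)$ belong to $\sE$. For $Y\in D_1$, with $Y_{ij}=\be_i^*Y\be_j$, we have
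\[\bb^*(\iota\ot\omega_\eta)(\widehat{\beta}(Y))\,\bb=\sum_{i,j}\bc_i^*(1\ot Y_{ij})\bc_j.\]
Let $Y\in\sM_{\tilde{F}}^+$ and $\omega\in B_*^+$. Consider the following two quadratic forms in a family $(\bc_i)$ in $\sE$ with $\sum\bc_i^*\bc_i$ bounded:
\[Q_1=\omega\Big(\hT\Big(\sum\bc_i^*(1\ot Y_{ij})\bc_j\Big)\Big),\qquad Q_2=\omega\Big(\sum\bc_i^*(1\ot\hT(Y_{ij}))\bc_j\Big).\]
They agree on finitely supported families, by left invariance and polarization. Under finite truncation, $Q_1$ is lower semi-continuous and $Q_2$ is continuous, so $Q_1\leq Q_2$. Applying this inequality to the tails of a family gives $Q_1=Q_2$. By (\ref{Ft}), $\tilde{F}$ therefore satisfies (\ref{equiv}) for $\widehat{\beta}$.

\emph{Step 3: descent.} The coaction $\widehat{\beta}$ fixes $\beta^\op(B(H))$. Its fixed point algebra in $D$ is $D\cap(M\ot B(H))=\alpha^\op(N)$ (\cite{Va1}, Theorem 2.7). By Lemma \ref{descent}, the formula
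\[\tilde{F}(\beta^\op(y))=\alpha^\op(F(y))\]
defines a normal faithful operator valued weight $F$ from $B(H)$ to $N$. It agrees with $\hT$ on $\sM_{\hT}^+$, so it is semi-finite. Hence it is associated with an nsf weight $\psi_N$ as in the first section. Moreover, $(\beta^\op\ot\iota)\beta(y)=V_{13}\beta^\op(y)_{12}V_{13}^*$, and $V_{13}\in D\ot M$. Applying $\tilde{F}\ot\iota$, we find that $F$ satisfies (\ref{equiv}) for $\beta$.

\emph{Step 4: $\psi_N$ is invariant.} For an action of a group, this is clear, since $F$ determines $\psi_N$ canonically. In general, apply (\ref{equiv}) to the operators $\Gamma(a)\Gamma(b)^*$, and expand in a basis of $K$ as in Theorem \ref{haar}. We find elements $\tilde{\alpha}(a)\in N\ot M$, for $a\in\sN_{\psi_N}$, with
\[(\Gamma\ot\iota)(\tilde{\alpha}(a))=U(\Gamma(a)\ot1),\qquad\tilde{\alpha}(a)\tilde{\alpha}(b)^*=\alpha(ab^*).\]
So $\tilde{\alpha}(a)=\alpha(a)w^*$ for an isometry $w\in N\ot M$. The corepresentation identity for $U$ becomes $(\iota\ot\Delta)\tilde{\alpha}=(\tilde{\alpha}\ot\iota)\tilde{\alpha}$, that is, $(\iota\ot\Delta)(w)=w_{12}(\alpha\ot\iota)(w)$. Then $wU$ is an isometric corepresentation, and $w$ is a unitary cocycle by Lemma \ref{rigid}.2.

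Now $(\Gamma\ot\iota)(w\alpha(a)w^*)=wU(\Gamma(a)\ot1)$. So $\psi_N$ is invariant for $\Ad(w)\circ\alpha$, and the unitary implementation of this coaction is $wU$. Comparing with the formula recalled before the theorem, we get $w=1$.
\end{proof}

The obstruction in the following example is a non-constant spectral multiplicity. It is modelled on the difference between integrable and dominant weights in \cite{CT}.

\begin{Theorem}\label{counter} The $ax+b$ group has a Galois action on a type I von Neumann algebra with separable predual for which there is no invariant nsf weight. The associated Hopf bimodule $\hP$ has no left invariant nsf operator valued weight, and so cannot be made into a measured quantum groupoid.
\end{Theorem}

\begin{proof} Let $\mathfrak{G}$ be the group of maps $g:x\mapsto e^sx+b$ of $\mathbb{R}$. Let $v_s$ be multiplication by $\lambda\mapsto e^{is\lambda}$ on $L^2(\mathbb{R})$. Let $\mathfrak{G}$ act on $N_0=L^\infty(\mathbb{R})\ot B(L^2(\mathbb{R}))$ by
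\[\alpha_g(f\ot y)=(f\circ g^{-1})\ot v_syv_s^*.\]
After a Fourier transform, $v$ is the regular representation of $\mathbb{R}$. So $N_0$ contains a unital copy of $L^\infty(\mathbb{R}^2)$ on whose spectrum $\mathfrak{G}$ acts simply transitively. Hence the action is dual, and therefore Galois (\cite{Va1}, Proposition 5.12).

The projection $f=1\ot1_{(0,\infty)}\in N_0$ is invariant. Let $N$ be the corner of $N_0\ot M_2(\mathbb{C})$ cut out by $1\ot e_{11}+f\ot e_{22}$. Thus
\[N=L^\infty(\mathbb{R})\ot B\big(L^2(\mathbb{R})\oplus L^2(0,\infty)\big),\]
and the action is given by the same formula. It is integrable, being an invariant corner of an integrable action. For any integrable coaction, $p$ is the supremum in $B(K)\ot N$ of the range projections of the columns $(\Lambda\ot\iota)\alpha^\op(a)$, $a\in\sN_T$. Here we can use the elements $a\ot e_{11}$ and $fa\ot e_{21}$, with $a$ square integrable in $N_0$. Since the action on $N_0$ is Galois, these give $p=1$.

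The trace $\mathrm{tr}=\int\ot\,\mathrm{Tr}$ on $N$ satisfies $\mathrm{tr}\circ\alpha_g=e^s\,\mathrm{tr}$. An invariant nsf weight would be of the form $\mathrm{tr}(h\,\cdot)$, with $h$ non-singular and $\alpha_g(h^{it})=e^{ist}h^{it}$. Taking $s=0$, we see that $h^{it}=1\ot y_t$ for a unitary $y_t$. Then $y_t^*v_sy_t=e^{ist}v_s$, so the generator of $v$ is unitarily equivalent to all its translates. But its spectral multiplicity is $1$ on $(-\infty,0)$ and $2$ on $(0,\infty)$, a contradiction. The last statement follows from Theorem \ref{conv}.
\end{proof}

\end{document}
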